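# Locality and Target Mass Corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what locality, positivity and the threshold $x_B\le1$ allow for target mass corrections written as a sum over partons. A twist-four term is unavoidable, and at Born level we find all its possible values for $F_2$. For a parton of momentum fraction $y$, its slope in the moment index is at most $-m_N^2(1-\sqrt{1-y^2})^2$. A shift of $Q^2$ at fixed three-momentum in the Georgi–Politzer formula attains this slope. It keeps the parton distributions universal, and its higher twists cancel the unphysical region exactly.

## INTRODUCTION

Global fits now reach large Bjorken $x_B$ at moderate $Q^2$, where the available target mass corrections still disagree on how to treat the threshold [1]. Steffens [2] compared four prescriptions and left open whether parton distributions can be defined once the target is massive. He also pointed out that the cancellation of the unphysical region by higher twists had only been conjectured. Here we settle both questions for prescriptions that are incoherent sums over partons. The additional input is that currents commute at spacelike separation.

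We work in the target rest frame and set $m_N=1$. The variables are

$$P=(1,\mathbf 0),\qquad q=(\nu,\mathbf q),\qquad \kappa=|\mathbf q|, \qquad (1)$$

$$Q^2=\kappa^2-\nu^2,\qquad x_B=\frac{Q^2}{2\nu},\qquad r=\frac{\kappa}{\nu}, \qquad (2)$$

$$\xi=\kappa-\nu,\qquad \eta=\kappa+\nu,\qquad Q^2=\xi\eta . \qquad (3)$$

Here $\xi$ is the Nachtmann variable [3]. The final-state mass is $W$, with $W^2=(1+\nu)^2-\kappa^2$. The hadronic tensor is the Fourier transform of the current commutator, and we decompose it as

$$W^{\alpha\beta}=V_2\left[Q^2P^\alpha P^\beta+\nu(P^\alpha q^\beta+q^\alpha P^\beta)-\nu^2g^{\alpha\beta}\right]+(V_L-V_2)\left[q^\alpha q^\beta+Q^2g^{\alpha\beta}\right]. \qquad (4)$$

This form is conserved, and it gives

$$F_2=\nu Q^2V_2,\qquad F_L=2x_BQ^2V_L,\qquad F_1=\kappa^2V_2-Q^2V_L . \qquad (5)$$

We first recall the existing prescriptions. We then derive the smallest jet mass that locality allows, classify the twist-four terms, and construct an optimal prescription.

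## TARGET MASS IN EARLIER PRESCRIPTIONS

### Georgi and Politzer

Let $F_{2,L}^{(0)}$ be the massless structure functions. Define $\ell=F_L^{(0)}/\xi^2$ and $G''=F_2^{(0)}/\xi^2$, with $G=0$ above the endpoint. Primes on $G$ denote $\xi$ derivatives at fixed $Q^2$. The twist-two result of Georgi and Politzer (GP) [4,5] then reads

$$V_2=\frac{Q^2}{4\kappa^3}\left(G''-\frac{3G'}{\kappa}+\frac{3G}{\kappa^2}\right),\qquad V_L=\frac{\ell}{4\kappa}+\frac1{2\kappa^2}\left(-G'+\frac G\kappa\right). \qquad (6)$$

The parton model with transverse momentum gives the same answer [6]. Equation (6) does not vanish for $x_B>1$. De Rújula, Georgi and Politzer argued that higher twists, growing linearly with the moment index, are responsible for the threshold region [7].

### Steffens, Melnitchouk and Collaborators

The threshold can be built into the distributions, at the cost of their universality [8]. Alternatively, Eq. (6) can be expanded in $1/Q^2$ [9]. For a single parton the truncated series contains derivatives of a delta function, so it is not positive.

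### Accardi and Qiu

In collinear factorization the Born term is cut off at $x_B=1$ [10]. The resulting step is smoothed by giving the outgoing jet a mass $m_j$, so that the parton has momentum fraction $\xi(1+m_j^2/Q^2)$. The spectrum of $m_j$ is modeled.

### Solovtsov, Solovtsova and Lashkevich

The work closest to ours [11,12] uses the Jost–Lehmann–Dyson representation [13] to construct particular structure functions with the correct threshold. The function $\lambda$ in Eq. (10) below is the known edge of the Jost–Lehmann support, and the root in Eq. (12) occurs as a scaling variable in Solovtsov's construction. What we add are statements about every partonic prescription, together with kernels that attain the bounds.

## TARGET MASS IN LOCAL PRESCRIPTIONS

A partonic prescription has the form

$$W^{\alpha\beta}(q)=\int_0^1dy\,f(y)\,w_y^{\alpha\beta}(q), \qquad (7)$$

where the kernel $w_y$ does not depend on the distribution $f$. It should give a physical tensor for every $f\ge0$, including one concentrated at a single $y$. We therefore call a conserved, tempered kernel with $0<y<1$ *admissible* if it has four properties.

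- **(L) Locality.** Its Fourier transform vanishes for $z^2<0$.
- **(T) Threshold.** It vanishes for $|\nu|<\sqrt{1+\kappa^2}-1$. For $\nu>0$ this is the region $x_B>1$.
- **(S) Support.** It vanishes for $|\nu|<\kappa-y$. For $\nu>0$ this is $\xi>y$, where the jet would have negative plus momentum.
- **(P) Positivity.** $F_1\ge0$ and $F_L\ge0$ for $\nu>0$ and $Q^2\ge1$.

Twists are read off from the Nachtmann moments [3,5], with $n=2,4,\dots$:

$$M_n=\int dx_B\,\frac{\xi^{n+1}}{x_B^3}\,N_n\,F_2,\qquad N_n=\frac{3+3(n+1)r+n(n+2)r^2}{(n+2)(n+3)} . \qquad (8)$$

For this purpose we assume that, at large $Q^2$, the $F_2$ of the kernel is a finite measure in $x_B$ that is weakly continuous in $Q^2$. At Born level the GP kernel has $M_n=y^{n-1}$ exactly, provided the region $x_B>1$ is included. The twist-four coefficients $b_n$ of a general Born kernel are defined by

$$M_n=y^{n-1}\left[1+\frac{b_n}{Q^2}+o(Q^{-2})\right]. \qquad (9)$$

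### The Smallest Jet Mass

Define

$$\lambda(y)=1-\sqrt{1-y^2}. \qquad (10)$$

**Result 1.** *A kernel that obeys (L), (T) and (S) vanishes for*

$$\nu^2<\min_{0\le u\le y}\left[(\kappa-u)^2+\lambda(u)^2\right]. \qquad (11)$$

*In the physical region, the integral in Eq. (7) therefore receives contributions only from*

$$y\ge y_{\min}=\frac{\kappa(1+Q^2/2)-\nu\sqrt{1-x_B^2}}{1+\kappa^2}. \qquad (12)$$

*For $Q^2\ge y^2/(1-y^2)$, the support of the kernel obeys*

$$y\ge\xi\left(1+\lambda(y)^2/Q^2\right). \qquad (13)$$

The proof uses Dyson's wave-equation method [13]. Let $C(q)$ be a component of the kernel and $\tilde C(z)$ its Fourier transform. Introduce a fifth variable $s$ through

$$U(q,s)=\int d^4z\,e^{iq\cdot z}\,\tilde C(z)\cos\!\big(s\sqrt{z^2}\big). \qquad (14)$$

By (L), the cosine may be cut off smoothly at negative $z^2$. Hence $U$ is a smooth function of $s$ with values in the tempered distributions. It solves $\partial_\nu^2U=\nabla_{\mathbf q}^2U+\partial_s^2U$, with $U=C$ and $\partial_sU=0$ at $s=0$. By (T) and (S), these data vanish for

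$$|\nu|<\gamma(\kappa)\equiv\max\{\sqrt{1+\kappa^2}-1,\ \kappa-y\}.$$

We need two standard facts about distributional solutions of the wave equation [14].

1. A solution whose Cauchy data vanish on an open piece of a noncharacteristic plane vanishes near that piece (Holmgren's theorem).
2. A solution that vanishes near a timelike segment vanishes in the open double cone spanned by the segment.

Apply the first to the plane $s=0$. Apply the second to the segment $|\nu|<\gamma(|\mathbf k|)$ at $\mathbf q=\mathbf k$, $s=0$. It follows that $U$ vanishes near every point $(\nu,\mathbf q,s)=(0,\mathbf u,s)$ such that

$$|\mathbf u-\mathbf k|^2+s^2<\gamma(|\mathbf k|)^2\quad\text{for some }\mathbf k. \qquad (15)$$

Take $\mathbf k$ parallel to $\mathbf u$ and write $u=|\mathbf u|$. If $u>y$, Eq. (15) holds for large $|\mathbf k|$, because $\gamma\ge|\mathbf k|-y$. If $0<u\le y$, choose $|\mathbf k|=u/\sqrt{1-u^2}$. Then

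$$\gamma\ge\frac{\lambda(u)}{\sqrt{1-u^2}},\qquad |\mathbf u-\mathbf k|=\frac{u\,\lambda(u)}{\sqrt{1-u^2}},$$

so Eq. (15) holds whenever $|s|<\lambda(u)$.

The Cauchy data at $\nu=0$ are thus supported in the set $\{u\le y,\ |s|\ge\lambda(u)\}$. By finite propagation speed, $U$ vanishes when $|\nu|$ is smaller than the distance from $(\mathbf q,s)$ to this set. At $s=0$ this is Eq. (11).

The bracket in Eq. (11) equals $\kappa^2+2-2(\kappa u+\sqrt{1-u^2})$. A point of the support must therefore have $\kappa u+\sqrt{1-u^2}\ge1+Q^2/2$ for some $u\le y$. The smallest such $u$ is the root in Eq. (12).

If $Q^2\ge y^2/(1-y^2)$, then $\kappa\ge y/\sqrt{1-y^2}$, and the minimum in Eq. (11) is at $u=y$. The support then has

$$(y-\xi)(\eta-y)=\nu^2-(\kappa-y)^2\ge\lambda(y)^2 .$$

Since $0<\eta-y<Q^2/\xi$, Eq. (13) follows. ∎

No expansion in $\alpha_s$ was used. Comparison with Ref. [10] shows that locality *requires* a jet mass $m_j\ge m_N\lambda(y)$. This is $0.2\,m_N$ at $y=0.6$ and $0.4\,m_N$ at $y=0.8$. In particular, no kernel that is simply cut off at $x_B=1$ and keeps its support at $\xi=y$ can be local, however it is continued to timelike $q$.

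### Building Local Kernels

Consider complex $q$ with $d\equiv|\mathrm{Im}\,\nu|-|\mathrm{Im}\,\mathbf q|>0$. We call $T(q)$ an *amplitude* if it is analytic in this region, even in $\nu$, and bounded by $C(1+|q|)^N(1+d^{-N})$ for some $C$ and $N$. Products of amplitudes are amplitudes.

The two boundary values of an amplitude are Fourier transforms of tempered distributions supported in the two closed light cones [15]. Hence

$$V=\mathrm{Disc}\,T\equiv\frac{T(\nu+i0)-T(\nu-i0)}{2i}$$

is local. If $V_2$ and $V_L$ are of this form, the tensor (4) obeys (L).

We need a few estimates. For complex $\mathbf q$, the root $\kappa=\sqrt{\mathbf q\cdot\mathbf q}$ has $|\mathrm{Im}\,\kappa|\le|\mathrm{Im}\,\mathbf q|$. For $\mathrm{Im}\,\nu>0$ and real $u$, write $(\kappa-u)^2-\nu^2=h_+h_-$ with $h_\pm=-i[\nu\pm(\kappa-u)]$. Both factors have real part at least $d$, so

$$\mathrm{Re}\sqrt{h_+h_-}\ge\sqrt{\mathrm{Re}\,h_+\,\mathrm{Re}\,h_-}\ge d .$$

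For real $m$, $a\ge0$ and $b>0$, this gives

$$|(\kappa-u)^2+m^2-\nu^2|\ge d^2,\qquad \mathrm{Re}\,Q\ge d,\qquad |aQ^2+b|\ge b\,d/|Q| . \qquad (16)$$

The last bound follows from $|aQ^2+b|\ge(a|Q|^2+b)\,\mathrm{Re}\,Q/|Q|$. Thus $\ln Q^2$ and $1/(aQ^2+b)$ are amplitudes, real and analytic at spacelike $q$.

Conditions (T) and (S) will be checked with one kinematic fact. Suppose that $\nu^2\ge(\kappa-u)^2+m^2$ with $0\le u\le y$. Then $|\nu|\ge\kappa-y$. Also, the reverse triangle inequality for the vectors $(|\nu|,\kappa-u)$ and $(1,u)$ gives

$$\sqrt{(1+|\nu|)^2-\kappa^2}\ \ge\ m+\sqrt{1-y^2}. \qquad (17)$$

A kernel whose spacelike support consists of such points obeys (S). It also obeys (T) if $m\ge\lambda(y)$.

The basic building block has $V_L=0$ and $V_2=\mathrm{Disc}\,T_{u,m}$, where

$$T_{u,m}=\frac{4u/\pi}{[(\kappa-u)^2+m^2-\nu^2]\,[(\kappa+u)^2+m^2-\nu^2]} . \qquad (18)$$

By Eq. (16) this is an amplitude, and $T_{u,m}/u$ is bounded uniformly in $u$. For spacelike $q$ with $\nu>0$, partial fractions give

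$$V_2=\frac1\kappa\,\delta\big((\kappa-u)^2+m^2-\nu^2\big)\ge0 .$$

At fixed $Q^2$ this is $F_2=(x_*^2/u)\,\delta(x_B-x_*)$, with

$$x_*=u\left[\left(1+\frac{u^2+m^2}{Q^2}\right)^2-\frac{4u^2}{Q^2}\right]^{-1/2}.$$

For $x_B\le1$ we have, uniformly in $x_B$,

$$\xi=x_B\left(1-\frac{x_B^2}{Q^2}+O(Q^{-4})\right),\qquad N_n=1+\frac{2x_B^2}{Q^2}\left(2-\frac3{n+2}\right)+O(Q^{-4}). \qquad (19)$$

The moments of the block are therefore, uniformly in $0<u<1$,

$$M_n=u^{n-1}\left[1+\frac1{Q^2}\left(3u^2-nm^2-\frac{6u^2}{n+2}\right)+O(Q^{-4})\right]. \qquad (20)$$

### All Possible Twist-Four Terms

**Result 2.** *Fix $0<y<1$. The numbers $b_2,b_4,\dots$ are the twist-four coefficients of an admissible kernel if and only if*

$$b_n=c-n\lambda(y)^2-\frac{6y^2}{n+2}-\int_{[0,1]}\frac{1-t^{n-2}}{1-t^2}\,\sigma(dt) \qquad (21)$$

*for a real constant $c$ and a finite positive measure $\sigma$. In particular,*

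$$b_n-b_2\le(n-2)\left[\frac{3y^2}{2(n+2)}-\lambda(y)^2\right],\qquad \lim_{n\to\infty}\frac{b_n}{n}\le-\lambda(y)^2 . \qquad (22)$$

*Both bounds are attained. No admissible kernel is pure twist two.*

The integrand in Eq. (21) is the polynomial $1+t^2+\dots+t^{n-4}$, and it is zero for $n=2$. Equation (22) follows from Eq. (21) and $\sigma\ge0$, with equality for $\sigma=0$. It remains to prove the equivalence.

*Necessity.* Put $t=\xi/y$, and let $\mu$ be the measure $\xi^3F_2\,dx_B/(y\,x_B^3)$ written in the variable $t$. It is positive by (P). By Eq. (13), for large $Q^2$ it is supported in

$$t\le t_Q\equiv\frac{Q^2}{Q^2+\lambda^2},\qquad \lambda=\lambda(y).$$

Let $a_n=\int t^{n-2}d\mu$. Since $N_2\ge1$, Eq. (9) bounds the total mass of $\mu$. Equations (8) and (19) then give

$$\frac{M_n}{y^{n-1}}=a_n+\frac{2y^2}{Q^2}\left(2-\frac3{n+2}\right)a_{n+2}+O(Q^{-4}).$$

So $a_n\to1$ for every even $n$. At the next order,

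$$a_n=1+\frac{e_n-4y^2}{Q^2}+o(Q^{-2}),\qquad e_n\equiv b_n+\frac{6y^2}{n+2}. \qquad (23)$$

The measures $\sigma_Q=Q^2(t_Q^2-t^2)\mu$ are positive, and

$$\int t^{n-2}d\sigma_Q=Q^2(a_n-a_{n+2})-Q^2(1-t_Q^2)\,a_n\ \longrightarrow\ e_n-e_{n+2}-2\lambda^2 .$$

The case $n=2$ shows that their masses are bounded. A subsequence therefore converges weakly to a positive measure $\sigma$ on $[0,1]$, with

$$e_n-e_{n+2}=2\lambda^2+\int t^{n-2}d\sigma . \qquad (24)$$

Summing over $n$ gives Eq. (21), with $c=e_2+2\lambda^2$.

*Sufficiency.* Write $\sigma=\sigma_0\delta_0+\sigma'+\sigma_1\delta_1$, where $\sigma'$ lives on $(0,1)$. Set

$$m^2=\lambda^2+\frac{\sigma_1}2,\qquad L=1+\sigma([0,1]),\qquad p_k=\frac1{(Q^2+L+k)(Q^2+L+k+1)},$$

and define a $Q^2$-dependent measure

$$\rho(dt)=\frac{\sigma'(dt)}{(1-t^2)Q^2+L}+\sigma_0\sum_{k\ge0}p_k\,\delta_{1/(k+2)}(dt). \qquad (25)$$

Take $V_L=0$ and $V_2=\mathrm{Disc}\,T$, where

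$$T=\frac{Q^2+a}{Q^2+a'}\left\{T_{y,m}+\int\rho(dt)\left[\frac{T_{ty,m}}{t}-T_{y,m}\right]\right\},\qquad a,a'>0 . \qquad (26)$$

By Eq. (16), the integral and the sum converge to an amplitude, so (L) holds. For $Q^2>0$ the measure $\rho$ is positive and has mass below one, because $\sum_kp_k=1/(Q^2+L)$. The kernel is then a positive combination of blocks with $u\le y$ and $m\ge\lambda(y)$. It obeys (T) and (S), and it is positive for all $Q^2>0$.

As $Q^2\to\infty$, the mass of $\rho$ tends to zero. We also have $Q^2\sum_kp_k\to1$, while $Q^2p_k\to0$ for each $k$. Dominated convergence gives

$$Q^2\int\rho(dt)\,(1-t^{n-2})\ \longrightarrow\ \int_{[0,1)}\frac{1-t^{n-2}}{1-t^2}\,\sigma(dt).$$

Together with Eq. (20), this yields Eq. (21) with $c=a-a'+3y^2-\sigma_1$. Any real $c$ can be obtained. ∎

The bound carries over to the hadron. Let $A_n=\int dy\,y^{n-1}f$ and $B_n=\int dy\,y^{n-1}f\,b_n$. Suppose that $b_2(y)$ is bounded above and that the support of $f\ge0$ reaches $y=1$. The weight $y^{n-1}f$ then concentrates at $y=1$ for large $n$, and Eq. (22) gives

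$$\limsup_{n\to\infty}\frac{B_n}{nA_n}\le-m_N^2 . \qquad (27)$$

This is the linear growth anticipated in Ref. [7], now with a definite sign and a sharp coefficient.

### The Shifted Georgi–Politzer Prescription

For a mass $m\ge0$, which may depend on $y$, define

$$\omega=\sqrt{\nu^2-m^2},\qquad \bar Q^2=\kappa^2-\omega^2=Q^2+m^2,\qquad \bar x=\frac{\bar Q^2}{2\omega}.$$

We evaluate the functions $V_{2,L}$ of Eq. (6) at $(\omega,\kappa)$ instead of $(\nu,\kappa)$. For $Q^2\ge1$, the structure functions of the kernel become

$$F_2=\frac{\nu\,Q^2}{\omega\,\bar Q^2}\,F_2^{\rm GP}(\bar x,\bar Q^2),\qquad F_L=\frac{\omega\,Q^4}{\nu\,\bar Q^4}\,F_L^{\rm GP}(\bar x,\bar Q^2), \qquad (28)$$

and they vanish for $\nu\le m$.

**Result 3.** *At any fixed order in $\alpha_s$, Eq. (28) extends to a conserved kernel that obeys (L) and (S), has the GP twist-two moments, and vanishes for $\nu>0$ and $W<m+\sqrt{1-y^2}$. At Born level this kernel is admissible if and only if $m\ge\lambda(y)$. Its Born moments have a convergent expansion in $1/Q^2$, with*

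$$b_n=-n\,m^2 . \qquad (29)$$

*Locality.* At fixed order and fixed scales, $G$ and $\ell$ are polynomials in $\ln Q^2$. Each coefficient $\phi(\xi)$ is a distribution that vanishes for $\xi>y$ and grows at most like a power as $\xi\to0$. Extend it to a real, even distribution supported in $[-y,y]$, taking a finite part at the origin if necessary. Define

$$R(\zeta)=\frac1\pi\int\frac{\phi(u)\,du}{u-\zeta},\qquad A_\phi=\frac{R(\nu-\kappa)-R(\nu+\kappa)}{\kappa}.$$

Since $R$ is odd, $A_\phi$ is even in $\nu$. Let $D=\kappa^{-1}\partial_\kappa$ at fixed $\nu$. Repeated integration by parts gives

$$D^jA_\phi=-\frac1{2^jj!}\int_{-1}^1dv\,(1-v^2)^j\,R^{(2j+1)}(\nu+v\kappa). \qquad (30)$$

This is even in $\kappa$, and $|\mathrm{Im}(\nu+v\kappa)|\ge d$. So $D^jA_\phi$ is an amplitude. Hence so are

$$T_2=\frac{Q^2}4D^2A_G,\qquad T_L=\frac14A_\ell-\frac12DA_G, \qquad (31)$$

where the powers of $\ln Q^2$ stand to the left of $D$.

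For spacelike $q$ with $\nu>0$, we have $\mathrm{Disc}\,A_\phi=[\phi(\xi)-\phi(\eta)]/\kappa$. The second term is absent when $Q^2>y^2$, because $\eta\ge Q$. Equation (31) then reproduces Eq. (6).

Now replace $T(\nu,\mathbf q)$ by $T(\omega,\mathbf q)$, with $\omega=\nu\sqrt{1-m^2/\nu^2}$. The function $\omega$ is odd and maps the upper half plane into itself. The identity $\omega-\nu=-m^2/(\omega+\nu)$ then shows that $|\mathrm{Im}\,\omega|\ge|\mathrm{Im}\,\nu|$. The shifted functions are therefore amplitudes, which proves (L).

*Support.* For real $\mathbf q$, the amplitudes (31) are analytic in $\nu^2$ when $\nu^2<(\kappa-u)^2$, where $u=\min(\kappa,y)$. The shifted kernel is thus supported in $\nu^2\ge(\kappa-u)^2+m^2$. This gives (S), and Eq. (17) gives the stated threshold. For $Q^2\ge1$ the support has $\omega>0$ and $\bar Q^2>y^2$, so Eq. (28) holds there.

If $m\ge\lambda(y)$, condition (T) follows. If $m<\lambda(y)$, the Born kernel has a delta function on $\nu^2=(\kappa-y)^2+m^2$, and Result 1 shows that (T) must fail.

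*Positivity.* At Born level $\ell=0$, and $G=(y-\xi)/y$ for $\xi<y$. Thus $G''$, $-G'$ and $G$ are nonnegative. So are $V_L^{\rm GP}$ and

$$F_1^{\rm GP}=\frac{Q^2}{4\kappa}\left(G''-\frac{G'}\kappa+\frac G{\kappa^2}\right).$$

After the shift, Eq. (5) gives

$$F_1=F_1^{\rm GP}(\omega,\kappa)+m^2V_L^{\rm GP}(\omega,\kappa),\qquad F_L=2x_BQ^2\,V_L^{\rm GP}(\omega,\kappa),$$

which proves (P).

*Moments.* Put $\epsilon=1/Q^2$ and change variables in Eq. (8) to $\bar\xi=\kappa-\omega$. At fixed $Q^2$ we have $|d\kappa|=\omega\,d\bar\xi/\bar\xi$, so

$$M_n=(1+m^2\epsilon)\int d\bar\xi\ \frac{\nu\omega}{\kappa^2}\,\frac{\xi^{n+1}}{\bar\xi}\,N_n\left(G''-\frac{3G'}\kappa+\frac{3G}{\kappa^2}\right), \qquad (32)$$

with $G=G(\bar\xi,\bar Q^2)$. In terms of $\Delta=1+(m^2+\bar\xi^2)\epsilon$, the kinematic factors are

$$\frac1\kappa=\frac{2\bar\xi\epsilon}{\Delta},\qquad \frac\omega\kappa=1-\frac{\bar\xi}{\kappa},\qquad \frac\nu\kappa=\sqrt{1-\frac{4\bar\xi^2\epsilon}{\Delta^2}},\qquad \xi=\frac{2\bar\xi}{\Delta(1+\nu/\kappa)} .$$

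For bounded $m$, they are analytic in a disc around $\epsilon=0$ that does not depend on $\bar\xi\le1$. The Born series therefore converges, in a disc independent of $n$ and $y$.

To first order in $\epsilon$, the integrand of Eq. (32), including the prefactor, is

$$\bar\xi^{\,n}G''\left[1-\epsilon\left(nm^2+\frac{6\bar\xi^2}{n+2}\right)\right]-6\epsilon\,\bar\xi^{\,n+1}G' .$$

One integration by parts cancels the two terms that contain the factor 6. The massless $F_2^{(0)}$ grows at most logarithmically at small $\xi$, so there is no boundary term. We obtain

$$M_n=\left(1-\frac{nm^2}{Q^2}\right)\int d\xi\,\xi^{n-2}F_2^{(0)}(\xi,Q^2+m^2)+O(Q^{-4}\ln^kQ^2), \qquad (33)$$

where $k$ is fixed by the perturbative order. The twist-two part is unchanged, and Eq. (29) is the Born case. ∎

For $m\ge\lambda(y)$, the difference between the shifted and unshifted kernels starts at twist four. For $x_B>1$ it equals minus the GP kernel. This realizes the cancellation conjectured in Ref. [7], and at Born level it does so with a convergent twist series. The distribution $f$ is the ordinary one, with support in $[0,1]$ and no dependence on the threshold.

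Three choices of $m$ are of interest.

- **$m=m_N\lambda(y)$.** This attains the boundary in Eq. (11) at large $\kappa$, and the slope in Eq. (22). It has no free parameter.
- **$m=m_N\lambda(y)+m_\pi$.** The structure functions vanish below the pion threshold, and in particular at $x_B=1$.
- **$m=m_N$.** This is the smallest admissible shift that does not depend on $y$.

In the last case, Eq. (28) applies directly to the full GP structure functions of the hadron. It holds for all $Q^2>0$, since $\bar Q^2>1$. The result vanishes for $\bar\xi\ge1$, that is, for

$$x_B\ge\left(1+4m_N^4/Q^4\right)^{-1/2}.$$

At Born level it reaches zero continuously if $f$ is continuous and $f(1)=0$. It also gives $B_n=-n\,m_N^2A_n$, so Eq. (27) is sharp.

### The Role of Each Requirement

If any one of the four requirements is dropped, all the $b_n$ can vanish.

- **Without (T),** use the unshifted kernel (31).
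- **Without (L),** cut that kernel off at $x_B=1$. For fixed $y<1$, its moments at large $Q^2$ do not change.
- **Without (P),** take twice the shifted kernel with $m^2=1$ and subtract the one with $m^2=2$.
- **Without (S),** start from Eq. (26) with $\sigma=2(1-\lambda^2)\delta_1+6y^2t^3(1-t^2)\,dt$. This has $m=1$ and $b_n=\text{const}-n$. Add to $\rho$ the measure $\sum_kp_k\delta_{t_k}/(t_k-1)$, where $t_k=1+(1-y)/(2\sqrt{k+1})$. Its mass is $O((Q^2+L)^{-1/2})$, so (P) survives if $L$ is taken large enough. Condition (T) survives because $t_ky<1$ and $m=1$. The new term adds $n-2$ to $b_n$, and $a-a'$ removes the remaining constant.

## CONCLUSIONS

Parton distributions can be defined for a massive target without giving up universality, positivity, locality or the threshold. Equation (28) does this with the ordinary distributions. The one thing that cannot be kept is a pure twist-two kernel. Locality forces a jet mass of at least $m_N(1-\sqrt{1-y^2})$, and positivity turns this into a twist-four term that grows linearly with the moment index. Equation (21) lists all such terms for $F_2$, and the shifted GP kernel has the smallest possible slope in magnitude.

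These are statements about prescriptions of the form (7) that must hold for every $f\ge0$. They are not a calculation of the twist-four matrix elements of QCD, which include coherent multiparton effects that need not obey (P) parton by parton. Result 2 and the positivity in Result 3 are Born-level statements. Result 1 is nonperturbative, and the locality, threshold and twist-two content of Eq. (28) hold at every fixed order in $\alpha_s$.

## REFERENCES

1. A. Accardi et al., arXiv:2605.31424; C. Cocuzza, W. Melnitchouk, N. Sato and A. W. Thomas, arXiv:2605.00666.
2. F. M. Steffens, arXiv:1103.5710.
3. O. Nachtmann, Nucl. Phys. B **63**, 237 (1973).
4. H. Georgi and H. D. Politzer, Phys. Rev. D **14**, 1829 (1976).
5. I. Schienbein et al., arXiv:0709.1775; R. Ruiz et al., Prog. Part. Nucl. Phys. **136**, 104096 (2024).
6. R. K. Ellis, W. Furmanski and R. Petronzio, Nucl. Phys. B **212**, 29 (1983); U. D'Alesio, E. Leader and F. Murgia, arXiv:0909.5650.
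7. A. De Rújula, H. Georgi and H. D. Politzer, Phys. Rev. D **15**, 2495 (1977); Ann. Phys. **103**, 315 (1977).
8. F. M. Steffens and W. Melnitchouk, arXiv:nucl-th/0603014.
9. F. M. Steffens, M. D. Brown, W. Melnitchouk and S. Sanches, arXiv:1210.4398.
10. A. Accardi and J.-W. Qiu, arXiv:0805.1496.
11. I. L. Solovtsov and D. V. Shirkov, arXiv:hep-ph/9909305; D. V. Shirkov and I. L. Solovtsov, arXiv:hep-ph/0611229, and references therein.
12. O. P. Solovtsova and V. I. Lashkevich, Theor. Math. Phys. **160**, 1260 (2009).
13. R. Jost and H. Lehmann, Nuovo Cim. **5**, 1598 (1957); F. J. Dyson, Phys. Rev. **110**, 1460 (1958).
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Sec. 8.6.
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press), Sec. IX.3.
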